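# Minimax prediction of unseen states for reversible Markov chains and mixing sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far ahead one can predict the number of new states visited by a reversible Markov chain whose kernel and state space are unknown. Given one stationary trajectory of length $n$ with relaxation time at most $\tau$, the number of states discovered in the next $m\ge n$ steps can be predicted with error $o(m)$ if and only if $m=o(n\log(n/\tau))$. The normalized minimax squared error is $(n/\tau)^{-2n/(n+m)}$ up to logarithmic factors. The upper bound holds for every stationary sequence, with $\tau$ the sum of its first $n$ strong mixing coefficients. We then drop all mixing assumptions. From $K$ independent stationary trajectories of length $n\ge\sqrt K$, the expected number of states in $n+m$ steps is estimable at the minimax rate $K^{-(2/\pi)\arcsin(n/(n+m))}$, again up to logarithms. Without reversibility it is not estimable at all.

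## 1. Introduction

A molecular dynamics simulation is expensive, and whoever runs it must decide whether a longer run would reveal new conformations. Bacallado, Favaro and Trippa [2] formulated this as a species sampling problem. One observes states $X_1,\dots,X_n$ of a reversible Markov chain with an unknown kernel and predicts the number $U$ of new states among $X_{n+1},\dots,X_{n+m}$. Their $(\theta,\alpha,\beta)$ scheme provides a posterior distribution for $U$. It does not tell us for which $m$ the data support a prediction, or how accurate any prediction can be. We answer these two questions.

For independent observations the answers are known. Good and Toulmin [8] treated $m\le n$, and Efron and Thisted [6] proposed methods for larger $m$. Orlitsky, Suresh and Wu [13] proved that the limit of predictability is $m\asymp n\log n$; see also [20]. Polyanskiy and Wu [16] found the minimax rate up to logarithms. Eriksson [7] improved the logarithmic factors and covered independent observations that are sets of bounded size.

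For dependent observations, recent work concerns the stationary mass of unseen or rare states [11, 14, 19] and the probability that the next observation is new [12]. We know of no minimax theory for extrapolating a dependent sequence to $m\ge n$. Two obstacles arise. Visits to a state come in clumps, so its frequency does not measure how hard it is to discover. Moreover, a spectral gap does not allow blocks of the trajectory to be coupled with independent copies: on a large expander, the total variation mixing time can exceed $n$ by any factor.

Write $\rho=n/(n+m)$. For $m\ge n$, our results are as follows. The rates refer to squared error divided by $(n+m)^2$ and are sharp up to logarithms.

| Data | Assumption | Target | Rate | Consistent if and only if |
|---|---|---|---|---|
| One trajectory | Relaxation time or strong mixing sum at most $\tau$ | $U$ | $(n/\tau)^{-2\rho}$ | $m=o(n\log(n/\tau))$ |
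| $K\le n^2$ trajectories | Reversibility | Expected number of states | $K^{-(2/\pi)\arcsin\rho}$ | $m=o(n\log K)$ |

Section 2 defines a predictor and bounds its risk. Section 3 states the estimates behind this bound, chiefly a variance inequality for strongly mixing sequences. Section 4 proves matching lower bounds within the class of reversible chains. Section 5 treats trajectories that need not have mixed, and Section 6 lists what remains open. Proofs are in the appendices.

## 2. The block predictor

Let $(X_i)_{i\ge1}$ be a stationary sequence in an uncountable Polish space $\mathcal X$; its marginal law may be discrete. Put
$$R_k=|\{X_1,\dots,X_k\}|,\qquad T=n+m,\qquad U=R_T-R_n,\qquad \rho=n/T,\qquad \gamma=\min\{1,2\rho\}.$$
The strong mixing coefficients are $\alpha(0)=1$ and, for $k\ge1$,
$$\alpha(k)=\sup|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|,$$
where the supremum is over $j\ge1$, $A\in\sigma(X_i:i\le j)$ and $A'\in\sigma(X_i:i\ge j+k)$.

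For $1\le\tau\le n$, let $\mathcal S(\tau)$ be the class of stationary sequences with $\sum_{k<n}\alpha(k)\le\tau$. Let $\mathcal R(\tau)$ be the class of stationary irreducible reversible chains on finite subsets of $\mathcal X$ whose nontrivial eigenvalues have modulus at most $1-1/\tau$. Such chains have $\alpha(k)\le(1-1/\tau)^k$, so $\mathcal R(\tau)\subset\mathcal S(\tau)$. We write
$$N=n/\tau,\qquad \Lambda=\log(eN).$$
The letters $c,C$ denote positive constants, universal unless stated otherwise.

The predictor cuts the data into a few long blocks and records only which states occur in each.

**Definition 2.1.** Fix an integer $b\ge2$ and let $B=b^3$. If $B>n$, put $\hat U_b=0$. Otherwise let $M=\lceil B/\rho\rceil$ and $L=\lfloor T/M\rfloor$, and divide time into consecutive blocks of length $L$. Let $\Phi_k$ be the number of states occurring in exactly $k$ of the first $B$ blocks. For a subprobability measure $\nu$ on $[0,1]$, put
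$$y_k(\nu)=\int\binom{B-1}{k-1}u^{k-1}(1-u)^{B-k}\,d\nu,\qquad \Gamma(\nu)=\frac1M\sum_{j=0}^{M-1}\int(1-u)^j\,d\nu .$$
Let $\hat\nu$ minimize
$$\sum_{k=1}^B\Big|\frac{k\Phi_k}{BL}-y_k(\nu)\Big|,$$
with ties resolved by the smallest value of $\Gamma$. The *block predictor* is $\hat U_b=T\,\Gamma(\hat\nu)-R_n$.

We have $n/4\le BL\le n$, so only observed data are used. The minimization is a linear program in $\nu$. Fits of this kind have been used for independent data in [6, 9, 20].

**Theorem 2.1.** *For all $n,m\ge1$, $b\ge2$ and every sequence in $\mathcal S(\tau)$,*
$$\frac{\mathbb E(\hat U_b-U)^2}{T^2}\le C\Big(\frac{b^{18}\Lambda^4}{N}+e^{-b}\Big)^{\gamma}.$$
*In particular, $b=\lceil\Lambda\rceil+1$ gives the bound $C(\Lambda^{22}/N)^\gamma$.*

**Remark 2.1.** The value of $\tau$ need not be known. The choice $b=\lceil\log n\rceil+2$ gives the bound $C(\log^{22}(en)/N)^\gamma$ for all $\tau$ simultaneously.

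**Remark 2.2.** The class $\mathcal S(\tau)$ is closed under taking functions of the states. The theorem therefore covers hidden Markov chains and discretized molecular dynamics, which are usually not Markov. If a chain starts from a law with density at most $D$ with respect to its stationary law, the bound is multiplied by $D$.

## 3. Block counts under strong mixing

Theorem 2.1 rests on three estimates. The first shows that block counts fluctuate as if there were about $N$ independent observations, although there are only $B$ blocks.

**Theorem 3.1.** *Consider a sequence in $\mathcal S(\tau)$. Let $I_1,\dots,I_B$ be disjoint intervals in $\{1,\dots,n\}$, and let $Z_x$ be the number of them in which $x$ occurs. For every $\psi:\{0,\dots,B\}\to[0,1]$ with $\psi(0)=0$,*
$$\operatorname{Var}\Big(\sum_x\psi(Z_x)\Big)\le CB^2\,n\tau\,\Lambda^4 .$$
*In particular, $\operatorname{Var}R_n\le Cn\tau\log^4(en/\tau)$.*

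Apart from the logarithm, this is the classical bound for a sum $\sum_if(X_i)$ with $f$ bounded. For uniformly mixing chains, a bound in terms of the mixing time follows from bounded differences [15]. That argument requires a coupling.

Our proof instead deletes random intervals of time at all scales, each with probability $p$. The remaining times form a Cantor-like set, on which the variance can be bounded recursively; such sets were used for sums in [10]. We then show that the statistic, averaged over the deletions, is bounded for *complex* $p$ near zero. This allows us to carry the variance bound back to $p=0$.

The second estimate compares the block counts with binomial variables.

**Proposition 3.1.** *Consider a finitely valued sequence in $\mathcal S(\tau)$ and blocks of length $L\le n$. Let $u_x=\mathbb P(x\in\{X_1,\dots,X_L\})$, and let $Z_x^{(k)}$ be the number of the first $k$ blocks that contain $x$. For every $k\ge1$ and every $[0,1]$-valued $\psi$,*
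$$\Big|\sum_x\Big(\mathbb E\psi(Z_x^{(k)})-\mathbb E\psi(\operatorname{Bin}(k,u_x))\Big)\Big|\le Ck\sqrt{kL\tau}.$$

The third controls the extrapolation. Its proof adapts the complex-analytic argument of [16] to binomial counts.

**Proposition 3.2.** *In the setting of Definition 2.1, let $\nu,\nu'$ be subprobability measures and $\delta=\sum_k|y_k(\nu)-y_k(\nu')|$. Then*
$$|\Gamma(\nu)-\Gamma(\nu')|\le C(\delta+e^{-b/2})^\gamma .$$

## 4. The prediction horizon

For a class $\mathcal C$ of processes, let
$$\mathcal E(\mathcal C)=\inf_{\hat U}\sup_{\mathcal C}\ \mathbb E(\hat U-U)^2/T^2,$$
where $\hat U$ ranges over all measurable functions of $X_1,\dots,X_n$. Reversible chains turn out to be as hard as arbitrary stationary sequences, up to logarithms.

**Theorem 4.1.**

(a) *If $m\ge16\tau$, then $\mathcal E(\mathcal R(\tau))\ge c\rho(1-\rho)/N$.*

(b) *There is a universal $N_0$ such that, if $m\ge n$ and $N\ge N_0$, then*
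$$\mathcal E(\mathcal R(\tau))\ge c\,(1+\rho\Lambda)^{-14}N^{-2\rho}.$$

The chains used in (b) move among metastable basins, and nearly exhaust a basin during each visit.

**Corollary 4.1.** *Let $\mathcal C$ be either $\mathcal R(\tau)$ or $\mathcal S(\tau)$.*

(a) *For $\rho$ bounded away from $1$ and $N$ large, $\mathcal E(\mathcal C)$ equals $N^{-\min\{1,2\rho\}}$ up to constants and fixed powers of $\log N$.*

(b) *Let $n\to\infty$, with $m\ge n$ and $\tau\in[1,n]$ depending on $n$ in any way. Then $\mathcal E(\mathcal C)\to0$ if and only if $m=o(n\log(n/\tau))$.*

Dependence thus enters the horizon only through the logarithm. A chain with relaxation time $n^{0.99}$ can still be predicted for all $n\le m=o(n\log n)$.

## 5. Reversibility without mixing

By Corollary 4.1, one trajectory that has not relaxed cannot be extrapolated. Simulations, however, are often run in parallel. Suppose that we observe $K$ independent stationary trajectories of length $n$, with no bound on the relaxation time. Now $R_T$ need not concentrate, so we estimate $r(T)$, where $r(k)=\mathbb ER_k$.

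Reversibility constrains this function. The next proposition follows from the classical spectral representation of hitting times [1, Chapter 3].

**Proposition 5.1.** *If $(X_i)$ is a countably valued function of a stationary reversible Markov chain, there is a subprobability measure $\mu$ on $[-1,1]$ such that, for all $k\ge1$,*
$$r(k)=r_\mu(k):=1+\sum_{j=0}^{k-2}\int\lambda^j\,\mu(d\lambda).$$

**Definition 5.1.** Let $\bar R_k$ be the average of $R_k$ over the $K$ trajectories. Let $\hat\mu$ minimize $\max_{k\le n}|\bar R_k-r_\mu(k)|$ over subprobability measures on $[-1,1]$. The *spectral estimator* is $\hat r=r_{\hat\mu}(T)$, with ties resolved by the smallest value.

**Theorem 5.1.** *Let $n\ge\sqrt K$ and $\omega=(2/\pi)\arcsin\rho$.*

(a) *For every process in Proposition 5.1,*
$$\mathbb E(\hat r-r(T))^2/T^2\le CK^{-\omega}.$$

(b) *Let $\rho\le\rho_0<1$ and $K\ge K_0(\rho_0)$. For every estimator $\tilde r$ there is a finite irreducible reversible chain for which*
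$$\mathbb E(\tilde r-r(T))^2/T^2\ge c(\rho_0)\,(1+\rho\log K)^{-20}K^{-\omega}.$$

Since $\omega\asymp\rho$, for $m\ge n$ and $K\to\infty$ consistent estimation is possible exactly when $m=o(n\log K)$.

**Remark 5.1.** The arcsine exponent appears in the work of Brown and Grabovsky [4] on extrapolating a completely monotone function from noisy values. Part (b) shows that it cannot be improved even though the statistician sees whole trajectories, and not only the curve $\bar R_k$.

**Remark 5.2.** Reversibility cannot be dropped. Consider deterministic rotation on a union of many disjoint cycles, all of length $n$ or all of length $T$. As the number of cycles grows, the data in both cases consist of $Kn$ distinct states with probability tending to one. Yet $r(T)=n$ in the first case and $r(T)=T$ in the second. Arbitrarily rare uniform jumps make both chains irreducible.

## 6. Discussion

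Reversibility plays different roles in the two sampling designs. For one trajectory it gives no gain in the worst case, since strong mixing alone yields the same exponent and the same horizon. For many unmixed trajectories it is what makes extrapolation possible.

The powers of the logarithms in our upper and lower bounds do not match, and for independent data the bounds of [7, 16] are sharper in this respect. We have not tuned the predictors for finite samples. Our lower bounds apply to every method, so accuracy beyond these horizons must come from further assumptions, such as those expressed by a prior. It remains open whether a Bayesian predictor built on the scheme of [2] attains the minimax rates.

## Appendix A: Proofs from Sections 2 and 3

We use the two-constants theorem [17, Section 4.3] in the following form. Let $f$ be analytic on a domain, with values in a Hilbert space and $\|f\|\le1$. Suppose its boundary values have norm at most $\varepsilon\le1$ on a set of harmonic measure $w$ seen from $z$. Then $\|f(z)\|\le\varepsilon^{w}$.

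In Theorems 2.1 and 3.1 we may assume that the sequence takes finitely many values. Indeed, take increasing finite Borel partitions of $\mathcal X$ that separate points, and replace each $X_i$ by its cell. This does not increase $\alpha$, and the pattern of ties among $X_1,\dots,X_T$ is eventually unchanged. All our statistics are functions of that pattern, so bounded convergence applies.

The following covariance inequality goes back to Dehling and Philipp [5].

**Lemma A.1.** *Let $\xi$ and $\eta$ take values in a real Hilbert space and be functions of $(X_i)_{i\le j}$ and $(X_i)_{j+g\le i\le j'}$, respectively. Then*
$$|\mathbb E\langle\xi,\eta\rangle-\langle\mathbb E\xi,\mathbb E\eta\rangle|\le8\alpha(g)\sup\|\xi\|\sup\|\eta\|.$$

*Proof.* Let $A_i$ and $A'_l$ be the atoms of the two $\sigma$-fields, and let $c_{il}=\mathbb P(A_i\cap A'_l)-\mathbb P(A_i)\mathbb P(A'_l)$. For any signs $s_i,t_l$ we have $|\sum c_{il}s_it_l|\le4\alpha(g)$. By Grothendieck's inequality, replacing $s_it_l$ by inner products of vectors in the unit ball costs a factor of at most $2$. ∎

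**Proof of Theorem 3.1.** For $W\subset\{1,\dots,n\}$, let $S_x(W)$ be the set of indices $l$ such that $x$ occurs at a time in $W\cap I_l$. Let $V(W)$ be the supremum of $\operatorname{Var}F$ over all statistics
$$F=\sum_x\big[\psi_x(|S_x(W)\cup A_x|)-\psi_x(|A_x|)\big],\tag{A.1}$$
where $\psi_x:\{0,\dots,B\}\to[0,1]$ and $A_x\subset\{1,\dots,B\}$ are deterministic. Note that $|F|\le|W|$.

*Step 1: one gap.* If $W=W'\cup W''$ and $\min W''-\max W'\ge g\ge1$, we claim that
$$V(W)\le V(W')+V(W'')+C_1B\alpha(g)|W|^2.\tag{A.2}$$

First suppose that the observations on $W'$ and $W''$ are independent. Given those on $W''$, the statistic $F$ is a constant plus a statistic of the form (A.1) on $W'$, with $A_x$ replaced by $A_x\cup S_x(W'')$. The same holds with the roles reversed. The Efron–Stein inequality gives $\operatorname{Var}F\le V(W')+V(W'')$.

To compare the true law with the product law, write $F=F'+F''+\sum_xD_x$, where $F'$ and $F''$ are (A.1) on $W'$ and $W''$. Then $|D_x|\le2$, and $D_x=0$ unless both $S_x(W')$ and $S_x(W'')$ are nonempty. At most one interval $I_{l_0}$ meets both $W'$ and $W''$. Hence $D_x$ depends on $S_x(W')$ only through its *type*
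$$\big(|S_x(W')\setminus A_x|,\ \mathbf 1\{l_0\in S_x(W')\}\big),$$
which has at most $4B$ possible values.

Let $\xi_{x,t}$ indicate that $S_x(W')$ is nonempty and has type $t$. Let $\eta_{x,t}$ be the value that $D_x$ takes in that case; it depends only on the observations on $W''$. With $\ell=|W|$, append the coordinates $(F'/\sqrt\ell,\sqrt\ell)$ to $\xi$ and $(\sqrt\ell,F''/\sqrt\ell)$ to $\eta$. Then
$$F=\langle\xi,\eta\rangle,\qquad F^2=\langle\xi\otimes\xi,\eta\otimes\eta\rangle,\qquad\|\xi\|^2\le3\ell,\qquad\|\eta\|^2\le18B\ell .$$
Applying Lemma A.1 to $F$ and to $F^2$ proves (A.2).

*Step 2: gaps at all scales.* Let $h\ge1$ be an integer. Call $W$ *porous* if every interval $I\subset\{1,\dots,n\}$ of length $\ell\ge12h\tau$ has, in its middle third, at least $\ell/(12h)$ consecutive times outside $W$. For porous $W$ and every interval $I$ of length $\ell$,
$$V(W\cap I)\le\ell\,v(\ell),\qquad v(\ell)=12h\tau+3C_1B\sum_{j=1}^{\ell}\alpha\big(\lceil j/(12h)\rceil\big).$$
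For $\ell<12h\tau$ this follows from $V(W\cap I)\le\ell^2$. Otherwise the gap splits $I$ into two intervals of length at most $2\ell/3$. Induction and (A.2) give
$$V(W\cap I)\le\ell\,v(\lfloor2\ell/3\rfloor)+C_1B\alpha\big(\lceil\ell/(12h)\rceil\big)\ell^2\le\ell\,v(\ell),$$
because $\alpha$ is nonincreasing. Thus $V(W)\le CBhn\tau$ for porous $W$.

*Step 3: random deletion.* Consider all intervals $((i-1)s,is]\subset(0,n]$, where $i\geq 1$ is an integer and $s\ge\tau$ is a power of $2$. There are at most $2N$ of these dyadic intervals, and each time lies in at most $2\Lambda$ of them. Delete each with probability $p$, independently of each other and of the data. Let $W$ be the set of times in no deleted interval.

Let $G(p)$ be the average of $\sum_x\psi(|S_x(W)|)$ over the deletions. This is a polynomial in $p$ with random coefficients, and $G(0)=\sum_x\psi(Z_x)$. Put
$$D=\lceil2\Lambda B\rceil,\qquad p_1=\frac1{4D},\qquad p_0=\frac{p_1}{4\Lambda^2},\qquad h=\lceil2\Lambda/p_0\rceil\le CB\Lambda^4 .$$
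For $p\in[p_0,p_1]$, the probability that some $h$ consecutive dyadic intervals of equal length are all kept is at most $2Ne^{-2\Lambda}\le1/N$. Outside this event $W$ is porous. Indeed, given $I$ of length $\ell\ge12h\tau$, choose a power of two $s\in(\ell/(12h),\ell/(6h)]$. The middle third of $I$ contains $h$ consecutive dyadic intervals of length $s$, and one of them is deleted. By convexity of the variance,
$$\operatorname{Var}G(p)\le CBhn\tau+n^2/N\le4n^2\varepsilon\quad(p_0\le p\le p_1),\qquad\varepsilon=C_2B^2\Lambda^4/N,\tag{A.3}$$
where we take $C_2\ge1$.

*Step 4: complex $p$.* We claim that $|G(p)|\le2n$ for all complex $p$ with $|p|\le p_1$. Fix the data and an observed state $x$. Determine $S_x(W)$ by the following decision tree.

Examine $I_1,\dots,I_B$ in order. In the current interval, take the first occurrence of $x$ not yet known to be deleted. Query the unqueried dyadic intervals containing it, stopping at the first answer "deleted". If that answer occurs, repeat with the next occurrence. If it does not, or if no occurrence remains, pass to the next interval.

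From the start, or from any answer "deleted", at most $D$ queries are made before the tree stops or gives its next such answer, that answer included. So at most $D^k$ leaves have exactly $k$ answers "deleted". Each has weight $p^k(1-p)^j$ with $j\le D(k+1)$. The contribution of $x$ to $G(p)$ therefore has modulus at most
$$\sum_{k\ge0}(D|p|)^k(1+|p|)^{D(k+1)}\le\frac{e^{1/4}}{1-e^{1/4}/4}<2 .$$
At most $n$ states are observed, which proves the claim.

*Step 5: continuation.* We may assume $\varepsilon<1$. The $L^2(\mathbb P)$-valued polynomial $(G(p)-\mathbb EG(p))/(2n)$ has norm at most $1$ on $|p|\le p_1$, and at most $\sqrt\varepsilon$ on $[p_0,p_1]$. In the disc slit along this segment, the harmonic measure of the slit seen from $0$ is
$$1-\frac4\pi\arctan\sqrt{p_0/p_1}\ \ge\ 1-\frac1\Lambda .$$
Hence $\operatorname{Var}G(0)\le4n^2\varepsilon^{1-1/\Lambda}\le4en^2\varepsilon$, since $\varepsilon\ge1/N$. ∎

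**Proof of Proposition 3.1.** Let $a_{x,j}$ indicate that $x$ occurs in block $j$. Replace $a_{x,k},a_{x,k-1},\dots,a_{x,1}$, one at a time, by independent Bernoulli$(u_x)$ variables. Fix $j$ and put $\phi_x(i)=\mathbb E\psi(i+\operatorname{Bin}(k-j,u_x))$. Replacing $a_{x,j}$ changes the sum of expectations by $-\sum_x\operatorname{Cov}(\xi_x,a_{x,j})$, where
$$\xi_x=\phi_x(Z_x^{(j-1)}+1)-\phi_x(Z_x^{(j-1)})-\phi_x(1)+\phi_x(0).$$
We have $|\xi_x|\le2$, and $\xi_x=0$ unless $x$ occurs before block $j$. So $\|\xi\|\le2\sqrt{kL}$.

Let $g=\lceil\sqrt{L\tau}\rceil\le n$. Monotonicity of $\alpha$ gives $\alpha(g)\le\tau/g$. Let $\eta_x$ indicate that $x$ occurs in block $j$ after its first $g$ times. Then $\|\eta\|\le\sqrt L$ and $\sum_x|a_{x,j}-\eta_x|\le g$. By Lemma A.1, the change has modulus at most
$$4g+16\sqrt k\,L\tau/g\le C\sqrt{kL\tau}.$$
Summing over $j$ completes the proof. ∎

**Proof of Proposition 3.2.** Let $\Delta=\nu-\nu'$ and $\eta=\min\{1,\delta+e^{-b/2}\}$. The total of $B-1$ Bernoulli$(u)$ trials is sufficient for $u$. Hence, for $j\le B-1$ and $|\zeta|\le1$, the quantity $(1-u+u\zeta)^j$ is the expectation of a fixed function of that total, bounded by $1$ in modulus. It follows that
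$$\Big|\int(1-u+u\zeta)^j\,d\Delta\Big|\le\delta\qquad(0\le j<B).\tag{A.4}$$

Let $\lambda=b^3-b^2$ and $f(s)=\int e^{-su}d\Delta$. The Poisson tail bound gives $\mathbb P(\operatorname{Poi}(\lambda)\ge B)\le e^{-b/2}$. Averaging over $j\sim\operatorname{Poi}(\lambda)$ and using (A.4), we get $|f|\le2\eta$ on the disc $|s-\lambda|\le\lambda$, that is, for $\operatorname{Re}(1/s)\ge1/(2\lambda)$. Also $|f|\le2$ for $\operatorname{Re}s\ge0$. The two-constants theorem in the variable $1/s$ yields
$$|f(s)|\le2\eta^{\min\{1,\,2\lambda\operatorname{Re}(1/s)\}}\qquad(\operatorname{Re}s>0).$$

Now let $B\le j<M$ and $\gamma'=\min\{1,2\lambda/j\}$. Since $j\le B/\rho$, we have $\gamma'\ge\gamma(1-1/b)$. Since $\log(1/\eta)\le b/2$ and $y^2/(1+y^2)\le\log(1+y^2)$,
$$|f(j(1+iy))|\le2\eta^{\gamma'/(1+y^2)}\le2\eta^{\gamma'}(1+y^2)^{b/2}\le C\eta^\gamma(1+y^2)^{b/2}.$$
Laplace inversion gives
$$(1-u)^j=\frac{j!}{2\pi i}\int_{\operatorname{Re}s=j}e^{s(1-u)}s^{-j-1}\,ds .$$
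By Stirling's formula and $j\ge b^3$,
$$\Big|\int(1-u)^jd\Delta\Big|\le C\eta^\gamma\sqrt j\int_{\mathbb R}(1+y^2)^{-(j+1-b)/2}dy\le C\eta^\gamma .$$
For $j<B$ the same bound follows from (A.4) with $\zeta=0$. Average over $j<M$. ∎

**Proof of Theorem 2.1.** We always have $|\hat U_b-U|\le T$. So we may assume $b^{18}\Lambda^4\le N$ and $\rho\Lambda\ge1$, since otherwise the bound is trivial. In particular $B\le n$.

The measure $\nu=L^{-1}\sum_xu_x\delta_{u_x}$ has mass at most $1$, and
$$y_k(\nu)=\frac k{BL}\sum_x\mathbb P(\operatorname{Bin}(B,u_x)=k),\qquad ML\,\Gamma(\nu)=\sum_x\big(1-(1-u_x)^M\big).$$
Theorem 3.1 and Proposition 3.1 give
$$\Big\|\frac{k\Phi_k}{BL}-y_k(\nu)\Big\|_2\le\frac{CkB\Lambda^2}{\sqrt N}.$$
By the definition of $\hat\nu$ and the triangle inequality, $\delta=\sum_k|y_k(\hat\nu)-y_k(\nu)|$ satisfies $\mathbb E\delta^2\le CB^6\Lambda^4/N$. Proposition 3.2 and Jensen's inequality give
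$$\mathbb E\big(\Gamma(\hat\nu)-\Gamma(\nu)\big)^2\le C\big(b^{18}\Lambda^4/N+e^{-b}\big)^\gamma .$$

Next, $0\le T-ML<M$. Proposition 3.1 with $k=M$ therefore gives
$$|\mathbb ER_T/T-\Gamma(\nu)|\le CM\sqrt{\tau/T}\le CB\sqrt{\Lambda/N}.$$
Finally, $\sum_{k<T}\alpha(k)\le T/N$ by monotonicity. Theorem 3.1, with $(T,T/N)$ in place of $(n,\tau)$, gives
$$\operatorname{Var}R_T\le CT^2\Lambda^4/N.\tag{A.5}$$
Since $\hat U_b-U=T\Gamma(\hat\nu)-R_T$, the last three displays prove the theorem. ∎

## Appendix B: Proofs from Section 4

A *basin chain* has its states divided into finitely many basins with probabilities $p_j>0$. Time is divided into independent geometric sojourns with mean $\tau$. Each sojourn is assigned a basin, independently with law $(p_j)$, and during it the chain takes independent uniform values in that basin. The transition operator is
$$g\mapsto(1-1/\tau)\,\mathbb E_\pi[g\mid\text{basin}]+(1/\tau)\,\mathbb E_\pi g,$$
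where $\pi$ is the stationary law. Hence the chain belongs to $\mathcal R(\tau)$.

**Proof of Theorem 4.1(a).** Take two basins of probability $1/2$, one with a single state and one with $J\to\infty$ states. Let $O$ be the time spent in the second basin during steps $n+1,\dots,T$. Then $|U-O|\le1$ with probability tending to one. Moreover,
$$\operatorname{Var}O=\frac14\sum_{i,j=1}^m(1-1/\tau)^{|i-j|}\ge\frac{m\tau-2\tau^2}4,\qquad\big|\mathbb E[O\mid X_1,\dots,X_n]-m/2\big|\le\frac\tau2 .$$
As $J\to\infty$, every predictor therefore has root mean squared error at least $\frac12\sqrt{m\tau-3\tau^2}-1-o(1)$. For $m\ge16\tau$ the limit is at least $\frac15\sqrt{m\tau}$. It remains to note that $m\tau/T^2=\rho(1-\rho)/N$. ∎

**Proof of Theorem 4.1(b).** We construct two priors on basin chains. As in the independent case [16], they differ by a measure whose Laplace transform is modeled on $e^{-a/w}$. Throughout, $N$ is large and $\rho\le1/2$.

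*Step 1: parameters.* Put $\sigma=1/\Lambda$, $q=\min\{1,1/(\rho\Lambda)\}$ and $s=\lceil q\tau\rceil$. Every basin will have $s$ states. A sojourn visits a given state of its basin with probability
$$h=\frac1{1+(s-1)/\tau}\ge\frac1{1+q}.$$
Let
$$\lambda=\lceil(1+\sigma)N\rceil,\quad d=\lceil T/\tau\rceil,\quad z=\frac{hd}\lambda,\quad a=(1+\sigma)\log(Nz^2\Lambda^4),\quad\beta=\frac z{a+z}.$$
Then $1/z\le(1+q)(1+2\sigma)\rho\le\rho+3\sigma\le1$, and so $a/z\le\rho\log(N\Lambda^4)+C$. Also $\Lambda^\rho\le(\rho q)^{-\rho}\le Cq^{-1/2}$. Consequently
$$e^{-a/z}\ge cq^2N^{-\rho},\qquad\beta\ge cq.\tag{B.1}$$

*Step 2: the priors.* Fix a smooth probability density $\chi$ with compact support in $(0,1)$. With $J_0$ the Bessel function, put
$$H(\theta)=\int J_0(2\sqrt{v\theta})\,\chi\Big(\frac{v-a}z\Big)dv .$$
We have $|J_0|\le1$ and $\partial_v\big(v\,\partial_vJ_0(2\sqrt{v\theta})\big)=-\theta J_0(2\sqrt{v\theta})$. Moving this differential operator onto $\chi$ three times gives
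$$|H(\theta)|\le Cz(1+z\beta\theta)^{-3}.$$
Therefore, for a small universal $c_0$, the finite measures
$$\mu_\pm(d\theta)=c_0\lambda e^{-\sigma\theta}\big[\sigma^2+z\beta^2(|H(\theta)|\pm H(\theta))\big]d\theta$$
on $(0,\infty)$ satisfy $\int\theta\,d\mu_\pm\le\lambda/100$. The Laplace transform of $\theta\mapsto J_0(2\sqrt{v\theta})$ is $e^{-v/w}/w$. Hence, for $\operatorname{Re}w>-\sigma$,
$$f(w):=\int_0^\infty e^{-(w+\sigma)\theta}H(\theta)\,d\theta=\frac1{w+\sigma}\int e^{-v/(w+\sigma)}\chi\Big(\frac{v-a}z\Big)dv.\tag{B.2}$$

Under the prior $\pm$, let $(\theta_j)_{j\ge1}$ be the points of a Poisson process with intensity $\mu_\pm$. Give basin $j$ probability $p_j=\theta_j/\lambda$, and give the remaining probability to a basin $0$. If $\sum_{j\ge1}p_j>1$, which has probability at most $1/100$, use basin $0$ alone. Place all states independently according to a fixed diffuse law on $\mathcal X$.

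*Step 3: the data do not distinguish the priors.* The number of sojourns begun by time $n$ is $1+\operatorname{Bin}(n-1,1/\tau)$. It is at most $\lambda$ with probability $1-o(1)$. For $k\ge1$, let $\Psi_k$ count the basins $j\ge1$ used exactly $k$ times in the first $\lambda$ sojourns. Given $(\Psi_k)$, the path during these sojourns has the same law under both priors.

The total variation distance between $\operatorname{Bin}(\lambda,p)$ and $\operatorname{Poi}(\lambda p)$ is at most $p$ [3]. Apply this to the number of sojourns outside basin $0$. At a cost of at most $\mathbb E\sum_{j\ge1}p_j\le1/100$ under each prior, we may take the basin counts to be independent $\operatorname{Poi}(\theta_j)$. The $\Psi_k$ are then independent Poisson variables with means $m_k^\pm=\int e^{-\theta}\theta^k/k!\,d\mu_\pm$.

Write $f(1-\zeta)=\sum_kf_k\zeta^k$. Then
$$m_k^+-m_k^-=2c_0\lambda z\beta^2f_k,\qquad m_k^++m_k^-\ge2c_0\lambda\sigma^2(1+\sigma)^{-k-1}.$$
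On the circle $|\zeta|=\sqrt{1+\sigma}$ we have $\operatorname{Re}\frac1{1+\sigma-\zeta}\ge\frac1{2(1+\sigma)}$. So (B.2) gives
$$|f(1-\zeta)|\le Ce^{-a/(2+2\sigma)}/|1+\sigma-\zeta| .$$
The mean of $|1+\sigma-\zeta|^{-2}$ on this circle is $1/(\sigma+\sigma^2)$. By Parseval's identity,
$$\sum_k\Big(\sqrt{m_k^+}-\sqrt{m_k^-}\Big)^2\le\frac{C\lambda z^2}{\sigma^2}\sum_kf_k^2(1+\sigma)^k\le\frac{C\lambda z^2}{\sigma^3}e^{-a/(1+\sigma)}\le\frac C\Lambda .$$
The left side bounds the squared Hellinger distance between the two laws of $(\Psi_k)$. Thus the two laws of the data are within $1/10$ in total variation.

*Step 4: the priors predict different futures.* Let $Y=s\sum_{j\ge1}(1-e^{-z\theta_j})$, and condition on a chain with $\sum_{j\ge1}p_j\le1$. Let $T'$ be the total length of the first $d$ sojourns. Then
$$\mathbb E|R_T-R_{T'}|\le\mathbb E|T-T'|\le\tau+\tau\sqrt d,\qquad\mathbb ER_{T'}=s\sum_{j\ge0}\big(1-(1-hp_j)^d\big).$$
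Since $0\le e^{-dx}-(1-x)^d\le x$ on $[0,1]$, we have $|\mathbb ER_{T'}-Y|\le2s$. Together with (A.5), this gives $\mathbb E|R_T-Y|\le CT\Lambda^2/\sqrt N$.

Under either prior, $\operatorname{Var}Y\le s^2z\int\theta\,d\mu_\pm\le s^2d\le CT^2/N$. Hence, with probability at least $9/10$,
$$|R_T-\mathbb E_\pm Y|\le CT\Lambda^2/\sqrt N.\tag{B.3}$$
By (B.2), $f(z)\ge ce^{-a/z}$, while $f(0)\le Ce^{-a\Lambda}$ is negligible in comparison. So (B.1) gives
$$\mathbb E_-Y-\mathbb E_+Y=2c_0\,shd\,\beta^2\big(f(z)-f(0)\big)\ge cTq^5N^{-\rho}.\tag{B.4}$$

*Step 5: conclusion.* Suppose $q^5N^{-\rho}\ge C_3\Lambda^2/\sqrt N$, with $C_3$ so large that the bound in (B.3) is at most a quarter of the lower bound in (B.4). Any predictor defines a test between the priors: choose the mean $\mathbb E_\pm Y$ closer to $R_n+\hat U$. By Step 3, its two error probabilities sum to at least $9/10$. By (B.3) and (B.4), under one of the priors $|\hat U-U|\ge cTq^5N^{-\rho}$ with probability at least $1/3$. Thus $\mathcal E(\mathcal R(\tau))\ge cq^{10}N^{-2\rho}$.

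Otherwise $q^{10}N^{-2\rho}\le C_3^2\Lambda^4/N$. Since $q\ge1/\Lambda$, this forces $\rho\ge1/3$ for large $N$. Then $q\le3/\Lambda$, so $q^{14}N^{-2\rho}\le C/N$, and part (a) applies. In both cases $\mathcal E(\mathcal R(\tau))\ge cq^{14}N^{-2\rho}$, and $q\ge1/(1+\rho\Lambda)$. ∎

**Proof of Corollary 4.1.** Part (a) combines Theorems 2.1 and 4.1. In (b), the stated condition is equivalent to $\rho\log N\to\infty$. If it holds, the bound in Theorem 2.1 is eventually at most $CN^{-\rho}\to0$.

If it fails, $\rho\Lambda$ is bounded along a subsequence. When $N\ge N_0$, Theorem 4.1(b) bounds the risk away from zero. When $N<N_0$, apply the same theorem to the smaller class $\mathcal R(n/N_0)$. ∎

## Appendix C: Proofs from Section 5

**Proof of Proposition 5.1.** Let $P$ be the transition operator on $L^2(\pi)$. Let $D_x$ be multiplication by the indicator that the observed value is not $x$. The operator $D_xPD_x$ is a self-adjoint contraction. Hence
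$$\mathbb P(x\notin\{X_1,\dots,X_k\})=\langle D_x1,(D_xPD_x)^{k-1}D_x1\rangle=\int\lambda^{k-1}d\mu_x$$
for a positive measure $\mu_x$ on $[-1,1]$. With $\mu=\sum_x(1-\lambda)\mu_x$, we obtain $r(k+1)-r(k)=\int\lambda^{k-1}d\mu$. The mass of $\mu$ is $r(2)-r(1)\le1$. ∎

**Proof of Theorem 5.1(a).** Put $e(k)=r_{\hat\mu}(k)-r(k)$ and $\delta=n^{-1}\max_{k\le n}|e(k)|$. Each increment of $\bar R_k$ is an average of $K$ independent Bernoulli variables. Since $n\delta\le2\max_{k\le n}|\bar R_k-r(k)|$, Minkowski's inequality gives $\mathbb E\delta^2\le1/K$.

For $\operatorname{Re}w>0$ define
$$G(w)=\int\frac{1-|\lambda|^w}{1-\lambda}\,d(\hat\mu-\mu),$$
where the integrand equals $w$ at $\lambda=1$. This function is analytic, and $|G(w)|\le C(1+|w|)$. If $k\ge0$ is even and $w\in(k,k+2]$, then $0\le\lambda^k-|\lambda|^w\le2(1-\lambda)$. Hence $|G(w)-e(k+1)|\le4$.

Thus $G(nz)/(n(1+z))$ is bounded by $C$ in the right half-plane and by $\delta+4/n$ on $(0,1]$. The map $z\mapsto\sqrt{z^2-1}$ sends the half-plane slit along $(0,1]$ onto the half-plane, and the slit onto $[-i,i]$. So the slit has harmonic measure $\omega$ seen from $1/\rho$. The two-constants theorem gives
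$$|e(T)|\le|G(T)|+6\le CT(\delta+1/n)^\omega .$$
Square, take expectations, and use Jensen's inequality and $n^2\ge K$. ∎

**Proof of Theorem 5.1(b).** Constants may now depend on $\rho_0$. Let $A\asymp\log K$ be the large solution of $A^5e^{-\pi A/2}=K^{-1/2}$, and let $q=1/(1+\rho A)$.

*Step 1: a Laplace transform that is small on $[0,\rho]$.* The function $\Theta(w)=\cosh(A\arccos w)$ is analytic off $(-\infty,-1]$, because $\cosh$ is even. For $\operatorname{Re}z>0$ put
$$F(z)=\frac{\Theta(\rho/z)}{\cosh(\pi A/2)},\qquad f(z)=c_0q^3\frac{z^6}{(1+z)^8}F(z).$$
We have $|F|\le1$, since $0\le\operatorname{Re}\arccos w\le\pi/2$ for $\operatorname{Re}w>0$. On the imaginary axis,
$$F(iy)=\cos\phi(y)+i\tanh(\pi A/2)\sin\phi(y),\qquad\phi(y)=A\operatorname{arcsinh}(\rho/y).$$
For $1\le j\le3$ we have $|\phi^{(j)}(y)|\le C\rho A|y|^{-j-1}$, and so $|\partial_y^jF(iy)|\le Cq^{-j}(1+|y|^{-2j})$. It follows that $f(iy)$ and its third derivative have $L^1$ norms at most $Cc_0$.

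By the Paley–Wiener theorem, $f(z)=\int_0^\infty e^{-z\theta}\Delta(\theta)\,d\theta$ for a real function $\Delta$ with $|\Delta(\theta)|\le Cc_0(1+\theta)^{-3}$. Choose $c_0$ so that $\int(1+\theta)|\Delta|\,d\theta\le1/8$. Note that $\int\Delta\,d\theta=f(0)=0$.

Next,
$$\cos(\operatorname{Re}\arccos w)=\tfrac12(|w+1|-|w-1|)\ge1-\operatorname{dist}(w,[1,\infty)).$$
Hence $|\Theta|\le C$ within distance $A^{-2}$ of $[1,\infty)$. Cauchy's estimates give $|\Theta^{(j)}|\le CA^{2j}$ on $[1,\infty)$ for $j\le2$. Therefore
$$|f|,\ |f'|,\ |f''|\le\varepsilon:=CA^4e^{-\pi A/2}=\frac C{A\sqrt K}\qquad\text{on }[0,\rho].\tag{C.1}$$

On $[\rho,1]$ we have $F(z)\ge\frac12e^{-A\arcsin(\rho/z)}>0$. Also $e^{-A\arcsin\rho}=K^{-\omega/2}A^{-5\omega}$, and $A^\omega\le A^\rho\le C/q$. With $c_1=(1-\rho_0)/2$, it follows that
$$f\ge0\ \text{ on }[\rho,1],\qquad f\ge cq^8K^{-\omega/2}\ \text{ on }[1-c_1q,1].\tag{C.2}$$

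*Step 2: two chains.* Let $\nu_\pm=\frac14\delta_1+(|\Delta|\pm\Delta)\,d\theta$. These measures have the same mass, which we write as $1-\pi_0$; here $\pi_0\ge5/8$. Put $\psi_\pm(0)=1$ and, for $k\ge1$,
$$\psi_\pm(k)=\int e^{-(k-1)\theta/T}d\nu_\pm,\qquad\text{so that}\qquad\psi_+(k)-\psi_-(k)=2f\Big(\frac{k-1}T\Big).\tag{C.3}$$
Any finite list of integrals against a positive measure is reproduced by a finitely supported positive measure [18]. We use this to replace $\nu_\pm$ by finitely supported measures on $(0,\infty)$ with the same values $\psi_\pm(1),\dots,\psi_\pm(T+1)$.

The chain $\pm$ has a *hub* of $T$ states and, for each atom $\theta$ of $\nu_\pm$, a further $J$ states called *traps*. Its transitions are as follows.

- At a trap of type $\theta$, it stays with probability $e^{-\theta/T}$. Otherwise it moves to a uniform hub state.
- At a hub state, it moves to each trap of type $\theta$ with probability $(1-e^{-\theta/T})\nu_\pm(\{\theta\})/(J\pi_0)$. Otherwise it moves to a uniform hub state.

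The probability of leaving the hub is $(\psi_\pm(1)-\psi_\pm(2))/\pi_0\le1/T$. The chain is irreducible. It is reversible for the law that gives mass $\pi_0/T$ to each hub state and $\nu_\pm(\{\theta\})/J$ to each trap of type $\theta$. As before, we place the states independently according to a diffuse law.

Let $I_i$ indicate that $X_i$ lies in the hub. This is a stationary renewal sequence with $\mathbb P(I_1=\dots=I_k=0)=\psi_\pm(k)$. Writing $\nabla^2x(k)=x(k)-2x(k+1)+x(k+2)$, its return time distribution $w_\pm$ satisfies
$$\pi_0\,w_\pm(k+1)=\nabla^2\psi_\pm(k).\tag{C.4}$$

*Step 3: the data do not distinguish the chains.* We omit the signs. The pattern $I_1=\dots=I_n=0$ has probability $\psi(n)$. Any other pattern has $k$ leading zeros, $k'$ trailing zeros and distances $j_1,\dots,j_l$ between successive ones. Its probability is
$$\pi_0^{-1}\big(\psi(k)-\psi(k+1)\big)\big(\psi(k')-\psi(k'+1)\big)\prod_iw(j_i).$$

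For arguments between $1$ and $n$, the term $\frac14\delta_1$ ensures that $\psi$, its first difference and its second difference have absolute values at least $c$, $c/T$ and $c/T^2$. By (C.1) and (C.3), the ratio of corresponding factors under $+$ and $-$ is $1+O(\varepsilon)$. For the factor $w(1)\ge1/2$, the ratio is $1+O(\varepsilon/T)$, because $f(0)=0$.

The log-likelihood ratio is therefore bounded in modulus by $C\varepsilon(1+Q)$, where $Q$ counts the exits from the hub. Since $Q$ is stochastically smaller than $\operatorname{Bin}(n,1/T)$, the $\chi^2$ divergence is $O(\varepsilon^2)=o(1/K)$. Thus the laws of the $K$ patterns are within $o(1)$ in total variation.

Choose $J$ so large that, with probability $1-o(1)$, all observed stays in traps use different traps. On this event, the law of the data given the patterns does not depend on the sign. So the two laws of the data are also within $o(1)$.

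*Step 4: the expected numbers of states differ.* Let $\kappa=1-1/T$ and $v_\pm(k)=\mathbb E\kappa^{I_1+\dots+I_k}$. The expected number of traps visited by time $T$ is at most $2$. Hence
$$r_\pm(T)=T(1-v_\pm(T))+O(1).$$
Put $g_\pm(j)=\mathbb E[\kappa^{I_2+\dots+I_{j+1}}I_{j+1}\mid I_1=1]$, with $g_\pm(0)=1$. By stationarity,
$$\nabla^2v_\pm(k)=\mathbb E\big[(1-\kappa^{I_1})\,\kappa^{I_2+\dots+I_{k+1}}\,(1-\kappa^{I_{k+2}})\big]=\frac{\pi_0}{\kappa T^2}\,g_\pm(k+1).$$
The renewal equation $g_\pm=\delta_0+\kappa\,w_\pm*g_\pm$ implies $g_+-g_-=\kappa\,g_+*g_-*(w_+-w_-)$. Both $v_+-v_-$ and $\psi_+-\psi_-$ vanish at $0$ and $1$. Using (C.4) and summing twice, we obtain
$$v_+-v_-=T^{-2}\,g_+*g_-*(\psi_+-\psi_-).$$

Paths that remain in the hub show that $g_\pm(j)\ge\kappa^{2j}\ge1/16$ for $j\le T$. So $(j+1)/256\le(g_+*g_-)(j)\le j+1$ in this range. Now (C.1)–(C.3) give
$$v_+(T)-v_-(T)=\frac2{T^2}\sum_{k=1}^T(g_+*g_-)(T-k)\,f\Big(\frac{k-1}T\Big)\ge cq^{10}K^{-\omega/2}-2\varepsilon,$$
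where we used $qT\ge c\sqrt K/\log K\to\infty$.

Both $\varepsilon$ and $1/T$ are $O(K^{-1/2})$, while $q\ge c/\log K$ and $\omega$ is bounded away from $1$. Hence, for large $K$,
$$|r_+(T)-r_-(T)|\ge cTq^{10}K^{-\omega/2}.$$
Together with Step 3, Le Cam's two-point argument gives a risk of at least $cq^{20}K^{-\omega}$. ∎
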